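# The number of modulo $k$-orientations of highly edge-connected signed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge3$ be odd. Lu, Miao, Tian and Zhang proved that edge connectivity $6k-10$ forces a modulo $k$-orientation in an essentially $k$-unbalanced signed graph, and Jafari lowered the bound to $2k+2$. We strengthen both results to asymptotically sharp counting theorems. For every edge connectivity $\lambda\ge2k+2$, we determine the optimal exponential rate of the number of modulo $k$-orientations, for all signed graphs and for simple ones, up to an error that vanishes as $\lambda\to\infty$. In particular, a simple essentially $k$-unbalanced $(2k+2)$-edge-connected signed graph with $m$ edges has at least $2^{(1/2-o(1))m}$ modulo $k$-orientations, and the constant $1/2$ is best possible.

**Keywords:** signed graph, modulo orientation, edge connectivity, enumeration

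## 1. Introduction

Graphs are finite, and loops and parallel edges are allowed unless the graph is called simple. In a *signed graph* $G$, each edge is positive or negative, and $G^-$ is the spanning subgraph formed by the negative edges. If there are none, $G$ is *ordinary*. To *switch* at a vertex is to change the signs of the non-loop edges at that vertex. Graphs related by switchings are *equivalent*. The *negativeness* $\epsilon(G)$ is the least number of negative edges in a graph equivalent to $G$, and $G$ is *balanced* if $\epsilon(G)=0$.

An *orientation* $D$ directs each half-edge away from or toward its end. The number of half-edges directed away must be one on a positive edge, and zero or two on a negative edge. Thus a graph with $m$ edges has $2^m$ orientations. The *boundary* $\partial_D(v)$ is the number of half-edges directed away from $v$ minus the number directed toward $v$. If $\partial_D\equiv0\pmod k$, then $D$ is a *modulo $k$-orientation*. We write $N_k(G)$ for the number of these.

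Throughout, $k\ge3$ is odd. Following Zhu [12], we call $G$ *essentially $k$-unbalanced* if no equivalent graph has an odd number, less than $k$, of negative edges. This is necessary for $N_k(G)>0$.

Lovász, Thomassen, Wu and Zhang [7] proved that $N_k(G)>0$ for $(3k-3)$-edge-connected ordinary graphs. For essentially $k$-unbalanced signed graphs, Zhu [12] obtained the bound $6k-7$, and Wu, Ye, Zang and Zhang [11] obtained $8$ when $k=3$. Two further results appeared recently.

**Theorem 1.1** (Lu, Miao, Tian and Zhang [8]). *If $G$ is essentially $k$-unbalanced and $(6k-10)$-edge-connected, then $N_k(G)>0$.*

**Theorem 1.2** (Jafari [6]). *If $G$ is essentially $k$-unbalanced and $(2k+2)$-edge-connected, or ordinary and $2k$-edge-connected, then $N_k(G)>0$.*

For $k=3$, Lu, Tian and Wu [9] lowered the signed bound to $6$. For $k\ge11$, examples of Han, Li, Wu and Zhang [5] show that edge connectivity $2k-1$ is insufficient even for ordinary graphs. The hypothesis of Theorem 1.2 is therefore almost optimal, and we turn to its conclusion.

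Dvořák, Mohar and Šámal [3] showed that $N_3(G)$ is exponentially large for $6$-edge-connected ordinary graphs. By [6], $k$ disjoint spanning trees can correct any orientation of the remaining edges. Hence a $2k$-edge-connected ordinary graph with $n$ vertices and $m$ edges has $N_k(G)\ge2^{m-k(n-1)}$. For a $2k$-regular graph this is only $2^k$.

We determine the correct exponents. Let $H(x)=-x\log_2x-(1-x)\log_2(1-x)$, and for $0\le\rho\le\frac12$ put
$$
\alpha(\rho)=(1-\rho)\,H\Big(\frac1{2-2\rho}\Big),\qquad \alpha^*(\rho)=\frac12+\frac12H\Big(\frac12+\rho\Big).
$$

**Theorem 1.3.** *There is an absolute constant $C$ with the following property. Let $\lambda\ge2k+2$ be an integer, and let $G$ be an essentially $k$-unbalanced $\lambda$-edge-connected signed graph with $m$ edges and at least two vertices. Then:*

(i) $\log_2N_k(G)\ge\big(\alpha(k/\lambda)-C\lambda^{-1/3}\big)m$;

(ii) *if $G$ is simple, then* $\log_2N_k(G)\ge\big(\alpha^*(k/\lambda)-C\lambda^{-1/11}\big)m$.

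*If $\epsilon(G)\le k$, in particular if $G$ is ordinary, then $\lambda\ge2k$ suffices.*

Both exponents are optimal throughout this range.

**Theorem 1.4.** *Let $\lambda\ge2k$. Among the essentially $k$-unbalanced $\lambda$-edge-connected signed graphs, there is one on two vertices with $\log_2N_k\le(\alpha(k/\lambda)+o(1))m$, and there are arbitrarily large simple ones with $\log_2N_k\le(\alpha^*(k/\lambda)+o(1))m$. Here $o(1)\to0$ as $\lambda\to\infty$, uniformly in $k$.*

For large $k$, a graph on at least two vertices satisfying the hypothesis of Theorem 1.1 thus has at least $2^{0.80m}$ modulo $k$-orientations, and at least $2^{0.95m}$ if it is simple. Since $\alpha(\frac12)=0$ and $\alpha^*(\frac12)=\frac12$, simplicity cannot be dropped from (ii). We do not lower the edge connectivity in Theorem 1.2: the cases $\lambda\in\{2k,2k+1\}$ with $\epsilon(G)>k$ are not covered.

The plan of rounding a fractional orientation with all values near $\frac12$ is due to Jafari [6], whose approximation lemma rests on work of Alon, Bucić and Davies. That lemma bounds each edge separately, which gives no positive exponent when $\lambda$ is close to $2k$. Our main new step shows that, in a simple graph, the mean square of the deviations can be made asymptotically at most half the square of that bound.

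Section 2 collects standard tools. Section 3 counts the roundings of a fractional orientation, and Section 4 constructs the fractional orientation. Theorems 1.3 and 1.4 are proved in Section 5.

## 2. Preliminaries

Constants in $O(\cdot)$ are absolute, and $\log$ is the natural logarithm. We write $d(v)$ for the degree of $v$ and $\delta(A)$ for the edge cut of a vertex set $A$.

Fix a reference orientation of a signed graph $G=(V,E)$, and let $b_e\in\mathbb Z^V$ be the contribution of $e$ to its boundary. These vectors are the columns of the *incidence matrix* $B$. For $z\in\{0,1\}^E$, reversing the edges with $z_e=1$ gives the boundary $B(\mathbf 1-2z)$.

The rank of $B$ is $|V|$ minus the number of balanced components. Every vector of the lattice $\Lambda=B\mathbb Z^E$ has an even coordinate sum. If $G$ is connected and ordinary, then $B$ is totally unimodular and $\Lambda$ consists of all integer vectors with sum zero. If $G$ is connected and unbalanced, then $\Lambda\supseteq2\mathbb Z^V$.

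**Lemma 2.1** (Edmonds and Johnson [4]; see [10, Chapter 36]). *For $x\in\mathbb Z^V$, the convex hull of $\{z\in\{0,1\}^E:Bz=x\}$ consists of the vectors $y\in[0,1]^E$ with $By=x$ such that*
$$
\sum_{e\in F}(1-y_e)+\sum_{e\in\delta(A)\setminus F}y_e\ge1
$$
*whenever $A\subseteq V$, $F\subseteq\delta(A)$, and $|F|+\sum_{v\in A}x_v$ is odd.*

**Lemma 2.2** (nearest-plane bound, see [1]). *Let $u_1,\dots,u_r$ be independent vectors in a Euclidean space, and let $\ell_i$ be the distance from $u_i$ to the span of its predecessors. Every point of the span of $u_1,\dots,u_r$ is at squared distance at most $\frac14\sum_i\ell_i^2$ from some integer combination of them.*

**Lemma 2.3.** *Let integer vectors $u_e$ span $\mathbb R^r$, and let $h_e\ge0$. Then*
$$
\log\det\sum_e\exp(-h_e)\,u_eu_e^{\mathsf T}\ge-\int_0^\infty\operatorname{codim}\operatorname{span}\{u_e:h_e\le t\}\,dt .
$$

*Proof.* Choose a basis $I$ greedily in order of increasing $h_e$. The integrand equals $|\{e\in I:h_e>t\}|$, so the integral is $\sum_{e\in I}h_e$. In the Cauchy–Binet expansion of the determinant, all terms are nonnegative, and the term of $I$ is at least $\exp(-\sum_{e\in I}h_e)$. ∎

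## 3. Orientations with a prescribed boundary

Entropy bounds of the following kind are known for $0$–$1$ matrices with given margins; see Barvinok [2]. Signed graphs also have parity constraints, which account for the cut hypothesis.

**Lemma 3.1.** *Let $G$ be a signed graph with $n$ vertices and $m\ge1$ edges. Let $y\in[0,1]^E$ satisfy $By\in\Lambda$, and put $w_e=\min\{y_e,1-y_e\}$. Suppose that $G$ is ordinary, or that $\sum_{e\in\delta(A)}w_e\ge1$ whenever $\emptyset\ne A\subsetneq V$. Then the number of solutions $z\in\{0,1\}^E$ of $Bz=By$ is at least*
$$
2^{\sum_eH(y_e)-O(n^{1/3}m^{2/3})}.
$$

*Proof.* A solution exists by total unimodularity or Lemma 2.1. We may therefore assume that $\nu=n/m$ is smaller than a suitable absolute constant.

Reserve all edges with $w_e<\sqrt\nu$. From the other edges, successively remove and reserve $\lceil\nu^{-1/2}\rceil$ maximal forests. Let $F$ be the set of unreserved edges. Then
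$$
\sum_{e\in F}H(y_e)\ge\sum_{e\in E}H(y_e)-O(\nu^{1/3}m).\tag{1}
$$
A cut that meets $F$ meets each of the forests. So, if $G$ is not ordinary, the reserved edges of every nontrivial cut have total $w$-weight at least $1$.

Let $P=\{u\in[0,1]^F:B_Fu=B_Fy_F\}$, and let $Z\subseteq\{0,1\}^F$ be the set of restrictions of solutions. By total unimodularity or Lemma 2.1, every $u\in P$, extended by $y$ outside $F$, is a convex combination of solutions. Hence some member of $Z$ agrees with $u$ on all integral coordinates of $u$.

Let $\mu=\prod_e\mu_e$ be the product measure on $\{0,1\}^F$ with $\mu_e(1)=y_e$. We bound $\mu(Z)$ by maximizing a random linear function over $P$. For $g\in\mathbb R^F$, put
$$
f_e(g_e)=\max\{(1-y_e)g_e,\,-y_eg_e\},\qquad f(g)=\sum_{e\in F}f_e(g_e)=\max_{u\in[0,1]^F}g^{\mathsf T}(u-y_F).
$$
Choose $g$ with probability density $\exp(-f(g))\prod_{e\in F}y_e(1-y_e)$.

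The linear program $\max\{g^{\mathsf T}u:u\in P\}$ has an optimal basis. That is, there are a column basis $I$ of $B_F$, a point $u\in P$ integral outside $I$, and a vector $r=g-B_F^{\mathsf T}\phi$ vanishing on $I$, such that $r_e\ge0$ when $u_e=1$ and $r_e\le0$ when $u_e=0$. Thus
$$
f(r)=r^{\mathsf T}(u-y_F)=g^{\mathsf T}(u-y_F)\le f(g),
$$
and consequently
$$
f(g)\ge\nu\sum_{e\in I}f_e(g_e)+(1-\nu)\sum_{e\in F\setminus I}f_e(r_e).
$$
For fixed $I$, the map $g\mapsto(g_I,r_{F\setminus I})$ is linear with determinant $1$. Integrating in these coordinates shows that a given pair $(I,u_{F\setminus I})$ occurs with probability at most
$$
\nu^{-n}(1-\nu)^{-m}\prod_{e\in F\setminus I}\mu_e(u_e)\le\nu^{-3n/2}(1-\nu)^{-m}\mu(z),
$$
where $z\in Z$ agrees with $u$ outside $I$. For fixed $I$, different pairs give different $z$. There are at most $\binom mn$ choices of $I$, so summing over all pairs gives
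$$
\mu(Z)\ge\exp\big(-O(n\log(1/\nu))\big).
$$

Under $\mu$, the variable $-\log_2\mu(z)$ has mean $\mathcal H=\sum_{e\in F}H(y_e)$ and is a sum of independent terms in $[0,\log_2(1/\nu)]$. By Hoeffding's inequality, the points with $\mu(z)>2^{-\mathcal H+\nu^{1/3}m}$ have total measure at most
$$
\exp\big(-2n\nu^{-1/3}/\log_2^2(1/\nu)\big)\le\tfrac12\mu(Z).
$$
Therefore $|Z|\ge\frac12\mu(Z)\,2^{\mathcal H-\nu^{1/3}m}$, and the lemma follows from (1). ∎

## 4. Fractional orientations with small deviations

In this section, $G$ is a $\lambda$-edge-connected signed graph with $n\ge2$ vertices and $m$ edges, switched so that $|E(G^-)|=\epsilon(G)$. We distinguish two types.

- **Type I:** $\epsilon(G)\le\lambda/2$. Put $E_0=E(G^-)$ and fix a vertex $v_0$.
- **Type II:** $\epsilon(G)>\lambda/2$. Put $E_0=\emptyset$. Conditions involving $v_0$ are to be ignored.

Let $G'=G-E_0$ and $E'=E(G')$. The graph $G'$ is connected. It is ordinary in Type I and unbalanced in Type II. From now on, $B$ and $\Lambda$ belong to $G'$, while degrees are taken in $G$.

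**Lemma 4.1.** *In Type II, let $\tau=\lambda/2$. In Type I, let*
$$
\frac\lambda2\le\tau\le\frac\lambda2+\frac{\lambda/2-\epsilon(G)}{n-1}.
$$
*For every $\xi\in\mathbb R^{E'}$, there is $g\in\mathbb R^{E'}$ with $B(g-\xi)\in\Lambda$ and $|g_e|\le1/(2\tau)$ for all $e$. If $G$ is simple and $\tau=\lambda/2$, then $g$ can also be chosen to satisfy*
$$
\sum_{e\in E'}(\lambda g_e)^2\le\Big(\frac12+O(\lambda^{-1/11})\Big)m.\tag{2}
$$

The first assertion is a form of the approximation lemma in [6]. We include its proof because (2) depends on the particular solution constructed.

*Proof.* Deleting a set $F\subseteq E'$ lowers the rank of $B$ by at most $|F|/\tau$. Indeed, if $G'-F$ has $q\ge2$ components, then $|F|\ge q\lambda/2-|E_0|$. This is at least $(q-1)\tau$ in Type I and $q\tau$ in Type II. If $G'-F$ is connected, the rank drops only when $G$ is of Type II and $G-F$ is balanced. In that case $|F|\ge\epsilon(G)>\tau$.

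Fix $\theta$ with $1/\tau<\theta\le3/\lambda$. At the end we let $\theta$ decrease to $1/\tau$ and take a limit point of the vectors constructed. This is legitimate because $\{g:B(g-\xi)\in\Lambda\}$ is closed.

For $h\in[0,\infty)^{E'}$, put $c_e=\exp(-h_e)$. Let $L=L(h)$ be the positive definite matrix of the form
$$
Q(\phi)=\sum_{e\in E'}c_e(b_e^{\mathsf T}\phi)^2
$$
on the vectors $\phi\in\mathbb R^V$ with $\phi(v_0)=0$. Ignoring the coordinate $v_0$, the formula $\langle x,x'\rangle=x^{\mathsf T}L^{-1}x'$ defines an inner product on the column space of $B$. Let $\|\cdot\|$ be its norm. The Cauchy–Schwarz inequality gives
$$
\|Bu\|^2\le\sum_eu_e^2/c_e\qquad(u\in\mathbb R^{E'}).\tag{3}
$$

By Lemma 2.3 and the first paragraph, $\log\det L\ge-\tau^{-1}\sum_eh_e$. Hence
$$
\Phi(h)=\log\det L(h)+\theta\sum_{e\in E'}h_e
$$
attains its minimum on $[0,\infty)^{E'}$. Fix a minimizer $h$. Since $\partial\Phi/\partial h_e\ge0$, and by taking the trace of $L^{-1}L$, we have
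$$
c_e\|b_e\|^2\le\theta,\qquad\sum_ec_e\|b_e\|^2\le n.\tag{4}
$$

Choose $x\in B\xi+\Lambda$ of minimum norm, and put $g_e=c_e\langle b_e,x\rangle$. Then $Bg=x$. From $\|x\pm b_e\|\ge\|x\|$ we obtain
$$
|g_e|\le\tfrac12c_e\|b_e\|^2\le\theta/2.\tag{5}
$$
This proves the first assertion.

Now let $G$ be simple and $\tau=\lambda/2$. We may assume that $\lambda$ is large. By (4) and (5), $\sum_eg_e^2\le\theta n/4$, which gives (2) in the limit if $m\ge\lambda n$. So assume that $m<\lambda n$. Put
$$
\omega=\lambda^{-1/2}\log\lambda,\qquad\eta=\lambda^{-1/11},\qquad W=3\log\lambda.
$$
Set $h_e=\infty$ and $c_e=0$ on $E_0$, and let $c(v)=\sum_{e\ni v}c_e$. If $v\ne v_0$ is an end of $e\in E'$, then $1\le\|b_e\|^2c(v)$ by Cauchy–Schwarz. So (4) gives
$$
c_e\le\theta c(v).\tag{6}
$$
The next four claims show that $h$ is almost constant around most vertices.

**Claim 1.** *There is a set $R\subseteq V$ containing $v_0$, with $|R|=O(n\lambda^{-1/2})$, such that every $v\notin R$ has $d(v)\le\lambda^2$ and its edges to $R$ have total $c$-weight at least $c(v)/(2\sqrt\lambda)$.*

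*Proof.* Select each vertex independently with probability $\lambda^{-1/2}$. For $v\ne v_0$, the proportion of $c(v)$ going to selected vertices has mean $\lambda^{-1/2}$ and, by (6), variance at most $\theta\lambda^{-1/2}$. It is less than half its mean with probability $O(\lambda^{-1/2})$. Let $R$ consist of the selected vertices, the vertices for which this happens, $v_0$, and the at most $2n/\lambda$ vertices of degree greater than $\lambda^2$. Since $n>\lambda$, its expected size is $O(n\lambda^{-1/2})$. ∎

For $t\ge0$, let $G_t$ be the spanning subgraph formed by the edges with $h_e\le t$. Let $\kappa(t)$ be the number of its balanced components that meet $R$ and avoid $v_0$.

**Claim 2.** $\displaystyle\log\det L\ge\sum_{v\notin R}\log c(v)-\int_0^\infty\kappa(t)\,dt-O(\omega n)$.

*Proof.* Write the block of $L$ on $V\setminus R$ as $K^{1/2}(I-M)K^{1/2}$, where $K=\operatorname{diag}(c(v))$. The symmetric matrix $M$ has trace $0$. Simplicity and (6) give $\operatorname{tr}M^2\le\theta n$. By Claim 1, $M$ is similar to a matrix whose absolute row sums are at most $1-1/(2\sqrt\lambda)$. Applying $\log(1-s)\ge-s-s^2/(1-|s|)$ to its eigenvalues gives
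$$
\log\det(I-M)\ge-2\theta n\sqrt\lambda.
$$

It remains to estimate the Schur complement $S$ of this block. Its form is $\psi\mapsto\min\{Q(\phi):\phi|_R=\psi\}$. For each $v\notin R$, Claim 1 provides an edge $e(v)$ from $v$ to $R$ with $c_{e(v)}\ge\lambda^{-3}c(v)$. Extend $\psi$ to $\tilde\psi$ by requiring $b_{e(v)}^{\mathsf T}\tilde\psi=0$ for all $v\notin R$. Every extension $\phi$ of $\psi$ satisfies
$$
Q(\tilde\psi-\phi)\le2\sum_{v\notin R}c(v)(b_{e(v)}^{\mathsf T}\phi)^2\le2\lambda^3Q(\phi),
$$
and hence $Q(\tilde\psi)\le\lambda^4Q(\phi)$. Thus $\det S\ge\lambda^{-4|R|}\det\tilde L$, where $\tilde L$ is the matrix of $\psi\mapsto Q(\tilde\psi)$.

The linear forms $\psi\mapsto b_e^{\mathsf T}\tilde\psi$ have integer coefficients. Suppose that those with $h_e\le t$ all vanish at $\psi$. Then $\tilde\psi$ is determined on each component of $G_t$ by a single value, and it is zero on the unbalanced components and on the component of $v_0$. So these vectors $\psi$ form a space of dimension at most $\kappa(t)$. Lemma 2.3 gives $\log\det\tilde L\ge-\int_0^\infty\kappa(t)\,dt$, and the claim follows. ∎

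Let $a_v=\min_{e\ni v}h_e$. At time $t$, call $v$ *waiting* if $t<a_v$, *young* if $a_v\le t<a_v+W$, and *old* otherwise. The waiting vertices are exactly the isolated vertices of $G_t$. An edge of $G$ with $h_e>t$ is *absent*, as are its two half-edges.

Call a component of $G_t$ *poor* if it meets $R$, contains a young vertex, and has fewer than $\lambda$ absent half-edges at its old vertices. Let $p(t)$ be the number of poor components.

**Claim 3.** $\int_0^\infty p(t)\,dt=O(\omega n)$.

*Proof.* Fix $s\in[0,W)$, and consider the pairs $(X,t)$ where $t\in\{s,s+W,s+2W,\dots\}$ and $X$ is the vertex set of a poor component of $G_t$. Put $(X,t)\prec(X',t')$ if $t<t'$ and $X\subseteq X'$. Two pairs whose sets intersect are comparable. This order is therefore a forest with at most $|R|$ minimal elements.

Split the forest into at most $2|R|$ chains, each starting at a minimal or branching element, so that every later member of a chain has only one immediate predecessor. The sets $X_{\rm last}\setminus X_{\rm first}$ of different chains are disjoint.

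Take six consecutive members $(X_0,t_0),\dots,(X_5,t_5)$ of a chain. For $i=2,3,4$, choose $w_i\in X_i$ young at time $t_i$. These three vertices are distinct.

At time $t_1$, they are all waiting, while all vertices of $X_0$ are old. Since $X_1$ is poor, fewer than $\lambda$ edges join them to $X_0$. At time $t_5$, they are old. Since $X_5$ is poor, fewer than $\lambda$ of their edges leave $X_5$. Their degrees sum to at least $3\lambda$ and $G$ is simple, so $|X_5\setminus X_0|>\lambda/3$.

Thus a chain with $j$ members has $|X_{\rm last}\setminus X_{\rm first}|\ge(j-5)\lambda/15$. There are consequently at most $10|R|+15n/\lambda$ pairs. Integrating over $s$ proves the claim. ∎

**Claim 4.** *There are real numbers $s_v$ such that all but $O(\eta\lambda n)$ edges $e=uv$ of $G$ satisfy $|h_e-s_u|\le\eta^2$ and $|h_e-s_v|\le\eta^2$.*

*Proof.* Let $w(t)$ count the waiting vertices of $R$, and let $\ell(t)$ count the absent half-edges at old vertices. We first show that
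$$
\kappa(t)+\frac{2|E_0|}\lambda\le w(t)+p(t)+\frac{\ell(t)}\lambda.\tag{7}
$$
In both types, the left side is at most the number of components of $G_t$ meeting $R$. Each such component contributes at least $1$ to the right side, unless all its vertices are old and it has fewer than $\lambda$ absent half-edges. By edge connectivity, an exceptional component is all of $G_t$. Then fewer than $\lambda/2$ edges are absent, so $\kappa(t)=0$ in both types. Also $\ell(t)\ge2|E_0|$, so (7) holds in this case too.

For $e\ni v$, put $h_{v,e}=\min\{h_e,a_v+W\}$. The number $\ell(t)-2|E_0|$ equals twice the number of absent edges of $E'$, minus the number of absent half-edges at vertices that are not old. Integrating (7) and using Claim 3, we obtain
$$
\int_0^\infty\kappa(t)\,dt\le\sum_{v\in R}a_v+\frac2\lambda\sum_{e\in E'}h_e-\frac1\lambda\sum_v\sum_{e\ni v}h_{v,e}+O(\omega n).\tag{8}
$$
On the other hand, $\Phi(h)\le\Phi(0)$ and Hadamard's inequality give
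$$
\log\det L+\frac2\lambda\sum_{e\in E'}h_e\le\sum_v\log d(v)\le\sum_{v\notin R}\log d(v)+O(\omega n).\tag{9}
$$
The last step uses $\log d(v)\le2\log\lambda+d(v)/\lambda^2$ on $R$.

Define
$$
s_v=a_v\quad(v\in R),\qquad s_v=-\log\Big(\frac1{d(v)}\sum_{e\ni v}\exp(-h_{v,e})\Big)\quad(v\notin R).
$$
Then $0\le s_v\le a_v+2\log\lambda$. For $v\notin R$, we have $\sum_{e\ni v}\exp(-h_{v,e})\le(1+1/\lambda)c(v)$, and so $\log(d(v)/c(v))\le s_v+1/\lambda$. Claim 2, (8) and (9) now yield
$$
\frac1\lambda\sum_v\sum_{e\ni v}h_{v,e}\le\sum_vs_v+O(\omega n).
$$
Since $d(v)\ge\lambda$ and $s_v\ge0$, the numbers $u_{v,e}=h_{v,e}-s_v$ have sum at most $O(\omega\lambda n)$.

For $v\in R$, all $u_{v,e}$ are nonnegative. For $v\notin R$, the definition of $s_v$ gives
$$
\sum_{e\ni v}u_{v,e}=\sum_{e\ni v}\big(u_{v,e}+\exp(-u_{v,e})-1\big)\ge\frac13\sum_{e\ni v}\min\{u_{v,e}^2,1\}.
$$
Hence only $O(\eta^{-4}\omega\lambda n)=O(\eta\lambda n)$ half-edges have $|u_{v,e}|>\eta^2$. Every other half-edge has $h_{v,e}<a_v+W$, and therefore $h_{v,e}=h_e$. ∎

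**The final step.** Divide the real line into intervals of length $\eta$, with a uniformly random offset. Partition $V$ into classes according to the interval containing $s_v$. Discard the exceptional edges of Claim 4, which include $E_0$, and all edges between different classes. A non-exceptional edge is discarded with probability at most $2\eta$. So we can fix an offset for which $O(\eta\lambda n)$ edges are discarded. Let $d^*(v)$ count the discarded edges at $v$.

Fix a class $U$, and let $F$ be its set of remaining edges. There is $\gamma>0$ with $\gamma\le c_e\le\gamma\exp(3\eta)$ on $F$. By (4), $\|b_e\|^2\le\theta/\gamma$ on $F$.

Let $x'$ be the orthogonal projection of $x$ onto the span of $\{b_e:e\in F\}$. Put $\mathcal E=\sum_{e\in F}g_e^2/c_e$ and $u=\sum_{e\in F}g_eb_e$. By (3), $\mathcal E=\langle x',u\rangle\le\|x'\|\sqrt{\mathcal E}$. Hence
$$
\sum_{e\in F}g_e^2\le\exp(3\eta)\,\gamma\|x'\|^2.\tag{10}
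$$
By the choice of $x$, no vector of $\Lambda$ in this span is closer to $x'$ than $0$ is. We can therefore bound $\|x'\|$ by applying Lemma 2.2 to any basis of the span chosen from $\Lambda$.

Mark the vertices of $U$ independently with probability $\lambda^{-1/2}$. Let $J_v$ be the set of edges of $F$ joining $v$ to marked neighbours. Let $T$ consist of the marked vertices and the vertices $v\in U$ with $J_v=\emptyset$. Write $b_{v,e}$ for the one of $\pm b_e$ that has entry $1$ at $v$.

Consider the vectors supported on $T$ that are signed sums of at most three columns from $F$. Start the basis with a maximal independent set of them. It has at most $|T|$ members, each of squared norm at most $9\theta/\gamma$. Then, for each $v\in U\setminus T$, append one vector $b_{v,e}$ with $e\in J_v$. The resulting family is independent. It spans every column from $F$, because the entries of such a column outside $T$ can be cancelled using at most two appended vectors.

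For fixed $v\in U\setminus T$, the vectors $b_{v,e}$ with $e\in J_v$ agree modulo the span of the initial vectors. Lemma 2.2 therefore gives $\|x'\|^2\le\frac14\sum_{v\in U}Y_v$, where
$$
Y_v=\frac{9\theta}\gamma\quad(v\in T),\qquad Y_v=\Big\|\frac1{|J_v|}\sum_{e\in J_v}b_{v,e}\Big\|^2\quad(v\notin T).
$$

We always have $\gamma Y_v=O(1/\lambda)$. Suppose that $d^*(v)\le\lambda/2$, and let $d\ge\lambda-d^*(v)$ be the degree of $v$ in $F$. By Chebyshev's inequality, with probability $1-O(\lambda^{-1/2})$ the vertex $v$ is unmarked and $j=|J_v|\ge\sqrt\lambda/4$. Given this and the value of $j$, the set $J_v$ is a uniformly random $j$-subset of the $d$ edges, since $G$ is simple.

By (3), the average of all $d$ vectors $b_{v,e}$ has squared norm at most $1/(\gamma d)$. The variance of the sample average is at most $\theta/(\gamma j)$. Thus
$$
\gamma\,\mathbb EY_v\le\frac1\lambda+O\Big(\lambda^{-3/2}+\frac{d^*(v)}{\lambda^2}\Big).
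$$
This bound also holds when $d^*(v)>\lambda/2$, since $\gamma Y_v=O(1/\lambda)$.

Insert these estimates in (10), sum over the classes, and use (5) for the discarded edges of $E'$. We obtain
$$
\sum_{e\in E'}(\lambda g_e)^2\le(1+O(\eta))\frac{\lambda n}4.
$$
Since $\lambda n\le2m$, this proves (2). ∎

## 5. Proofs of Theorems 1.3 and 1.4

We prove Theorem 1.3 for arbitrary boundaries. Let $\beta:V\to\mathbb Z_k$. When switching at $v$, negate $\beta(v)$ and reverse the half-edges at $v$. This preserves the number of orientations with $\partial_D\equiv\beta$.

Call $\beta$ *compatible* if, after any sequence of switchings, there is an integer $s$ such that
$$
0\le s\le|E(G^-)|,\qquad\sum_v\beta(v)\equiv4s-2|E(G^-)|\pmod k.\tag{11}
$$
Summing $\partial_D$ over $V$ shows that compatibility is necessary; here $s$ counts the negative edges directed away from both ends. The zero function is compatible exactly when $G$ is essentially $k$-unbalanced. So Theorem 1.3 is contained in the following statement.

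**Theorem 5.1.** *Let $G$ be a $\lambda$-edge-connected signed graph with at least two vertices. Suppose that $\lambda\ge2k+2$, or that $\lambda\ge2k$ and $\epsilon(G)\le k$. For every compatible $\beta$, the number $N$ of orientations with $\partial_D\equiv\beta\pmod k$ satisfies the bounds (i) and (ii) of Theorem 1.3.*

*Proof.* We use the notation of Section 4 and put $\rho=k/\lambda$. In Type II, the hypothesis forces $\lambda\ge2k+2$. In Type I, orient $E_0$ in accordance with (11). Let $\beta'$ be the boundary that remains to be realized on $G'$.

Since $k$ is odd, the description of $\Lambda$ in Section 2 gives $z\in\mathbb Z^{E'}$ with $B(\mathbf 1-2z)\equiv\beta'\pmod k$. Apply Lemma 4.1 to $\xi=(z-\frac12\mathbf 1)/k$, and put $y=\frac12\mathbf 1+kg$. Then $y\in[0,1]^{E'}$ and $By\in Bz+k\Lambda$. Every $z'\in\{0,1\}^{E'}$ with $Bz'=By$ therefore gives an orientation realizing $\beta'$.

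In Type II, we have $\min\{y_e,1-y_e\}\ge\frac12-\rho\ge1/\lambda$. Thus Lemma 3.1 applies to $G'$ in both types. Since $n\le2m/\lambda$, the binary logarithm of the number of extensions of the chosen orientation of $E_0$ is at least
$$
\sum_{e\in E'}H\big(\tfrac12+kg_e\big)-O(\lambda^{-1/3}m).\tag{12}
$$

For (ii), take $\tau=\lambda/2$. The function $1-H(\frac12+t)$ is a power series in $t^2$ with nonnegative coefficients and no constant term. Since $|\lambda g_e|\le1$, it follows that
$$
1-H\big(\tfrac12+kg_e\big)\le(\lambda g_e)^2\big(1-H(\tfrac12+\rho)\big).
$$
As $G$ is simple, $|E_0|\le\lambda/2\le m/\lambda$. Now (ii) follows from (2) and (12).

For (i), define $\varphi(t)=tH(\frac12+\frac k{2t})$ for $t\ge k$. This function is concave, $\varphi(t)/t$ is increasing, $\varphi(k)=0$, and $\varphi(\lambda-k)=\alpha(\rho)\lambda$. By concavity,
$$
\varphi(a)+\varphi(\lambda-a)\ge\alpha(\rho)\lambda\qquad(k\le a\le\lambda/2).\tag{13}
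$$
In particular, $\varphi(\lambda/2)\ge\alpha(\rho)\lambda/2$. Each summand in (12) is thus at least $\varphi(\tau)/\tau\ge\alpha(\rho)$. This settles Type II.

In Type I, take $a=\max\{\epsilon(G),k\}$ and $\tau=(\lambda n/2-a)/(n-1)$, which is allowed in Lemma 4.1. If $\epsilon(G)\ge k$, then (11) has a solution with $|s-a/2|\le k/2$. There are then at least $\binom as\ge2^{\varphi(a)}/(a+1)$ suitable orientations of $E_0$. If $\epsilon(G)<k$, there is at least one, and $\varphi(a)=0$. In either case,
$$
\log_2N\ge\varphi(a)+(m-a)\frac{\varphi(\tau)}\tau-O(\lambda^{-1/3}m).
$$
Since $(n-1)\tau=(\lambda-a)+(n-2)\lambda/2$, concavity and (13) give
$$
\varphi(a)+(n-1)\varphi(\tau)\ge\varphi(a)+\varphi(\lambda-a)+(n-2)\varphi(\lambda/2)\ge\alpha(\rho)\frac{\lambda n}2.
$$
Finally, $m-a=(n-1)\tau+(m-\lambda n/2)$, where $m-\lambda n/2\ge0$. Together with $\varphi(\tau)/\tau\ge\alpha(\rho)$, this proves (i). ∎

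*Proof of Theorem 1.4.* Join two vertices by $k$ negative edges and $j$ positive edges, where $j\in\{\lambda-k,\lambda-k+1\}$ is odd. This graph is $\lambda$-edge-connected and essentially $k$-unbalanced.

If the negative and positive edges contribute $X$ and $Y$ to the boundary at one vertex, then the two boundaries are $X+Y$ and $X-Y$. In a modulo $k$-orientation, both $X$ and $Y$ are therefore odd multiples of $k$. The standard binomial tail bound gives
$$
N_k\le4\cdot2^{\varphi(j)}=4\cdot2^{\alpha(k/m)m}.
$$
Since $m\in\{\lambda,\lambda+1\}$ and $\alpha$ is uniformly continuous, the first assertion follows.

For the second, let $d\in\{\lambda,\lambda+1\}$ be odd, and take an arbitrarily large $d$-regular $d$-edge-connected simple graph. Replace each vertex by a positive copy of $K_d$, whose vertices inherit one edge each. Sign the inherited edges in any way that makes the result essentially $k$-unbalanced, for instance all positively.

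The new graph is simple and $d$-regular. It is also $d$-edge-connected. Indeed, moving the smaller part of a split clique across a cut does not enlarge the cut, and a set of $i\ge1$ vertices within one clique is left by $i(d-i+1)\ge d$ edges.

All degrees are odd, so a modulo $k$-orientation has $|\partial_D(v)|\ge k$ at every vertex. On each clique, it induces a tournament whose boundaries all have absolute value at least $k-1$. The set $A$ of vertices with positive boundary in this tournament has net outflow at least $(k-1)d/2$.

For fixed $A$ and a uniformly random tournament, this outflow is a sum of at most $d^2/4$ independent signs. By Chernoff's bound and a union bound over $A$, the proportion of such tournaments is at most
$$
2^{\,d-\frac{d^2}4\left(1-H\left(\frac12+\frac{k-1}d\right)\right)}.
$$
There are $2m/d^2$ edge-disjoint cliques, so
$$
\log_2N_k\le\Big(\alpha^*\Big(\frac{k-1}d\Big)+\frac2d\Big)m=\big(\alpha^*(k/\lambda)+o(1)\big)m.\qquad∎
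$$
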